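# A short proof that the Calkin algebra may have no maximal centred filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bice proved that, consistently, no maximal centred set of projections in the Calkin algebra is a filter. His proof runs through Shelah's iterated forcing model without P-points. We give a short, self-contained proof that uses a single product forcing and works over any ground model. The conclusion is also stronger: for every pure state φ there are projections p, q with φ(p) = φ(q) = 1 such that φ(r) = 0 whenever 0 ≤ r ≤ p, q. The continuum can be arbitrarily large.

## 1. Introduction

Let $\mathcal Q$ be the Calkin algebra of $\ell^2(\omega)$. A set of projections in $\mathcal Q$ is *centred* if each finite subset has a nonzero projection as a lower bound. It is a *filter* if it is upwards closed and downwards directed. A *maximal centred filter* is a filter that is maximal among all centred sets. A *measure* will mean a finitely additive probability measure on $\mathcal P(\omega)$ that vanishes on finite sets.

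### Previous results

The main theorem of [3] is the following.

**Theorem (Bice [3, Theorem 6.3]).** *If ZFC is consistent, then so is ZFC + "there is no maximal centred filter of projections in $\mathcal Q$".*

Bice deduces that, consistently, every pure state $\varphi$ admits projections $p,q$ with $\varphi(p)=\varphi(q)=1$ such that $\varphi$ is bounded away from $1$ on the projections below both [3, Corollary 6.6].

His is the only proof I know of, and Gould's recent study of these states [7] refers to it for their nonexistence. It uses Shelah's model without P-points [2, §4.4], a countable support iteration of powers of Grigorieff forcings. It therefore depends on the theory of non-meagre P-filters, on the preservation theorems for proper $\omega^\omega$-bounding iterations, and on catching filters at intermediate stages. Mekler [10] had earlier used Shelah's construction to show that consistently there are no P-measures (defined in §4).

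For P-points, simpler proofs are now known. Chodounský and Guzmán [5] showed that Silver forcing suffices. Chodounský, Guzmán and Verner [6] recently gave an easy proof for products of Silver forcing. These results do not yield Bice's theorem, because a pure state restricts to a measure on the diagonal, and this measure need not be two-valued. Borodulin-Nadzieja, Cancino-Manríquez and Morawski [4] showed that P-measures can exist when P-points do not, and left open whether they exist in the Silver model.

### What is new

We force the following statement directly.

> **(∗)** For every measure $\mu$ and every $\varepsilon>0$ there are sets $X_0,X_1,\ldots\subseteq\omega$ with $\sum_n\mu(X_n)<\varepsilon$ such that every set having finite intersection with each $X_n$ is $\mu$-null.

**Theorem A.** *For every cardinal $\kappa>2^{\aleph_0}$, the product forcing $\mathbb P_\kappa$ of §2 forces* (∗).

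**Theorem B.** *Assume* (∗).

1. *For every pure state $\varphi$ on $\mathcal Q$ there are projections $p,q$ with $\varphi(p)=\varphi(q)=1$ such that $\varphi(r)=0$ whenever $0\le r\le p,q$.*
2. *There is no maximal centred filter of projections in $\mathcal Q$.*

Together these prove Bice's theorem and improve the bound in his corollary to $0$. The proof uses no iteration, preservation theorem, reflection argument or theory of P-filters, and no result from [3].

The new idea is Lemma 1. In [6] an integer is coloured by the parity of the number of ones preceding it in a Silver real. A free coordinate can then swap the two colours on a long interval. This is decisive for an ultrafilter, but it may achieve nothing for a measure that gives each colour weight $1/2$. We compose *surjections* instead of adding bits. A free coordinate can then make the colouring nearly constant on a long interval, with any prescribed value.

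The surrounding ideas have precedents. Using the $n$th generic real to control the $n$th interval goes back to Shelah. The use of a Silver-type product follows [5, 6], and Lemma 2 is a routine fusion argument. Section 3 streamlines ideas from [3, Theorems 4.1 and 6.2], from excision of pure states [1], and from the Farah–Weaver correspondence presented in [3, §2].

Besides the basics of forcing and operator theory, we use three textbook facts.

* **Δ-system lemma** [9, Theorem II.1.6]. Let $\mathfrak c=2^{\aleph_0}$. Among any $\mathfrak c^+$ countable sets there are $\mathfrak c^+$ whose pairwise intersections are all equal.
* **Kadison transitivity** [8]. If $\rho$ is an irreducible representation of a C\*-algebra and $\xi\perp\eta$, then some self-adjoint $h$ satisfies $\rho(h)\xi=\xi$ and $\rho(h)\eta=0$.
* **Weyl's criterion.** If a self-adjoint operator $T$ is not invertible modulo the compacts, then $\|T\xi_n\|\to0$ for some orthonormal sequence $(\xi_n)$.

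## 2. The forcing

Identify each natural number with the set of its predecessors. A *row* is a partial function $a$ on $\omega$ whose value at $i$, if defined, is a surjection
$$a_i:(i+1)!\longrightarrow i!.$$
The numbers outside the domain of $a$ are its *holes*. For $m\ge n$, the *$n$-colour* of $m$ is
$$a_n\circ a_{n+1}\circ\cdots\circ a_m(0)\ \in\ n!,$$
provided these maps are all defined.

**Lemma 1.** *Let $a$ be a row with a hole at $i$. Let $n\le i<M$ and $k<n!$. There are $i+1$ ways of filling the holes of $a$ below $M$ such that each $m\in[i,M)$ receives $n$-colour $k$ in all but at most one of them.*

*Proof.* Fill the holes below $M$ other than $i$ arbitrarily. The $n$-colour of $m\in[i,M)$ will be $u(a_i(y_m))$, where
$$u=a_n\circ\cdots\circ a_{i-1}:i!\to n!,\qquad y_m=a_{i+1}\circ\cdots\circ a_m(0)\in(i+1)!.$$
Here an empty composition is the identity. Neither $u$ nor $y_m$ depends on $a_i$.

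Since $u$ is onto, we can pick $z$ with $u(z)=k$. Split $(i+1)!$ into sets $B_0,\dots,B_i$ of size $i!$. In the $j$th filling, let $a_i$ map $B_j$ onto $i!$ and everything else to $z$. Then $m$ receives colour $k$ unless $y_m\in B_j$. ∎

A condition in $\mathbb P_\kappa$ is a family of rows indexed by the pairs $(\alpha,n)\in\kappa\times\omega$, such that every row has infinitely many holes and only countably many rows are nonempty. We view a condition as a countable partial function on $\kappa\times\omega\times\omega$. Larger functions are stronger conditions. The rows $(\alpha,n)$, for $n<\omega$, form *block $\alpha$*.

**Lemma 2.** *Suppose $s$ forces that $\dot f$ is a function from $\omega$ into the ground model. Then there are a condition $s'\supseteq s$ and finite sets $S_n$ such that $s'$ forces $\dot f(n)\in S_n$ for all $n$, and $|S_n|\le n$ for infinitely many $n$.*

*Proof.* We may assume $s\neq\emptyset$. We build conditions $s=s_0\subseteq s_1\subseteq\cdots$ and finite sets $\emptyset=F_0\subseteq F_1\subseteq\cdots$, where $F_n\subseteq\kappa\times\omega\times\omega$ consists of holes of $s_n$.

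At stage $n$, let $K_n$ be the finite number of ways to fill $F_n$. Starting from $s_n$, treat these fillings one after another: add the filling to the current condition, extend to decide $\dot f(n)$, and then erase the values on $F_n$. Let $s_{n+1}$ be the resulting condition and $S_n$ the set of values decided. Every generic filter fills $F_n$ in one of these ways. So $s_{n+1}$ forces $\dot f(n)\in S_n$, and $|S_n|\le K_n$.

If $K_n>n$, put $F_{n+1}=F_n$. If $K_n\le n$, obtain $F_{n+1}$ by adding one further hole of $s_{n+1}$. The second case occurs infinitely often, since otherwise $K_n$ would be eventually constant and yet exceed $n$.

Each $s_n$ has countably many nonempty rows. By dovetailing, choose the added holes so that every row that ever becomes nonempty supplies infinitely many of them. These holes are never filled, so $s'=\bigcup_n s_n$ is a condition. ∎

The rows given by a generic filter have no holes. Let $X^\alpha_{n,k}$ name the set of $m\ge n$ that have $n$-colour $k$ in the generic row $(\alpha,n)$. For fixed $\alpha$ and $n$, these $n!$ sets are pairwise disjoint.

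**Proof of Theorem A.** Suppose a condition $s$ forces that (∗) fails for a measure $\dot\mu$ and a rational $\varepsilon>0$. We work in the ground model. Steps 1 and 2 produce a condition $s_\alpha\supseteq s$ for each $\alpha<\mathfrak c^+$ separately. Step 3 combines finitely many of these conditions.

*Step 1: choose colours of small measure.* For $n\ge1$, let $\dot f(n)$ name the set of colours $k<n!$ with $\dot\mu(X^\alpha_{n,k})>1/(n-1)!$. This set has fewer than $(n-1)!$ elements. By Lemma 2, some extension of $s$ leaves at most $n$ possibilities for $\dot f(n)$, for all $n$ in an infinite set $N$. These possibilities cannot cover $n!$, so we may choose $k(n)<n!$ outside all of them. Shrink $N$, keeping it infinite, so that $\sum_{n\in N}1/(n-1)!<\varepsilon$. Our extension then forces
$$\sum_{n\in N}\dot\mu\big(X^\alpha_{n,k(n)}\big)<\varepsilon .$$

*Step 2: use the failure of* (∗). It is forced that some set $\dot W_\alpha$ of positive measure has finite intersection with each of these sets. Extend the condition to decide a positive lower bound for its measure, and apply Lemma 2 to bound the finite intersections. We obtain a condition $s_\alpha$, an integer $L\geq 1$ and a function $g:N\to\omega$ such that $s_\alpha$ forces
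$$\dot\mu(\dot W_\alpha)>1/L\qquad\text{and}\qquad \dot W_\alpha\cap X^\alpha_{n,k(n)}\subseteq[0,g(n))\quad\text{for all }n\in N.\tag{1}$$
Increasing $g$ preserves (1). So we may assume that $g$ is strictly increasing, that $g(n)\ge\max(n,L)$, and that $g(n)$ is a hole in row $(\alpha,n)$ of $s_\alpha$.

*Step 3: amalgamate.* Let $D_\alpha$ be the countable set consisting of $\alpha$ and the indices of the nonempty blocks of $s_\alpha$. Pass to $\mathfrak c^+$ many $\alpha$ for which the $D_\alpha$ form a Δ-system with root $D$, and discard those $\alpha$ that lie in $D$. There are at most $\mathfrak c$ possibilities for the following data:

* the tuple $(N,k,L,g)$ chosen for $\alpha$;
* the restriction of $s_\alpha$ to the blocks in $D$;
* block $\alpha$ of $s_\alpha$, viewed as an $\omega$-sequence of rows.

Hence infinitely many $\alpha$ share the same data. Choose $L$ of them, $\alpha_0,\dots,\alpha_{L-1}$. The conditions $s_{\alpha_j}$ agree on the blocks in $D$ and otherwise use disjoint sets of blocks. Their union $t$ is therefore a condition. Since $\alpha_j\notin D_{\alpha_l}$ for $l\ne j$, it agrees with $s_{\alpha_j}$ on block $\alpha_j$.

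Thus, for each $n\in N$, the rows $(\alpha_0,n),\dots,(\alpha_{L-1},n)$ of $t$ are identical and have a hole at $g(n)\ge\max(n,L)$. Let $n^+$ be the next element of $N$. Apply Lemma 1 to this common row with $i=g(n)$, $M=g(n^+)$ and colour $k(n)$. For each $j<L$, use the $j$th filling in row $(\alpha_j,n)$. Do this for all $n\in N$. Each row loses only finitely many holes, so the result is a condition $t'\supseteq t$.

Every $m\ge g(\min N)$ lies in some interval $[g(n),g(n^+))$. The condition $t'$ forces $m\in X^{\alpha_j}_{n,k(n)}$ for all but at most one $j<L$. By (1), it forces that $m$ belongs to at most one $\dot W_{\alpha_j}$. So $t'$ forces that $L$ sets, each of measure greater than $1/L$, are pairwise disjoint outside a finite set. This is a contradiction. ∎

## 3. The Calkin algebra

Let $\pi:\mathcal B(\ell^2(\omega))\to\mathcal Q$ be the quotient map. For $X\subseteq\omega$, let $P_X$ be the projection onto $\ell^2(X)$ and put $e_X=\pi(P_X)$. A state $\varphi$ on $\mathcal Q$ induces the measure $\mu(X)=\varphi(e_X)$.

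Write $\mathcal F_\varphi$ for the set of projections $p$ with $\varphi(p)=1$. By the Cauchy–Schwarz inequality, $\varphi(x)=\varphi(pxp)$ for all $p\in\mathcal F_\varphi$ and $x\in\mathcal Q$. Recall also that if $p$ is a projection and $0\le r\le p$, then $pr=r=rp$.

**Lemma 3.** *Let $\varphi$ be a state on $\mathcal Q$, and suppose $\varphi(x_j^*x_j)=0$ for all $j<\omega$. Then there are $p,q\in\mathcal F_\varphi$ such that $0\le r\le p,q$ implies $x_jr=0$ for all $j$.*

*Proof.* We may assume $\|x_j\|\le1$. Put $b=\sum_j2^{-j-1}x_j^*x_j$, so that $0\le b\le1$ and $\varphi(b)=0$.

An uncountable almost disjoint family of infinite subsets of $\omega$ must contain a $\mu$-null set $A$. Put $p=1-e_A\in\mathcal F_\varphi$. Since $A$ is infinite, there is $v\in\mathcal Q$ with $v^*v=1$ and $pv=0$. Define
$$w=(p-pbp)^{1/2}+v\,b^{1/2}p,\qquad q=ww^*.$$
Then $w^*w=(p-pbp)+pbp=p$, so $q$ is a projection. Also $pqp=p-pbp$, so $\varphi(q)=1-\varphi(b)=1$.

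If $0\le r\le p,q$, then $r^2=r(pqp)r=r^2-rbr$. Hence $rbr=0$, and so $x_jr=0$ for all $j$. ∎

We say that $Z$ *almost contains* $X$ if $X\setminus Z$ is finite.

**Lemma 4.** *Let $\varphi$ be a pure state on $\mathcal Q$ and let $\mathcal X\subseteq\mathcal P(\omega)$ be countable. There are $p,q\in\mathcal F_\varphi$ with the following property. If $0\le r\le p,q$, and $X_0,X_1,\ldots\in\mathcal X$ satisfy $\sum_n\mu(X_n)<\varepsilon$, then some $Z$ almost containing every $X_n$ satisfies $\|e_Zr\|^2<\varepsilon$.*

*Proof.* Let $\rho$ be the GNS representation of $\varphi$, with cyclic vector $\xi$. It is irreducible because $\varphi$ is pure. For $X\in\mathcal X$ put $d=e_X-\mu(X)1$. Then $\rho(d)\xi\perp\xi$, so Kadison transitivity gives a self-adjoint $h$ with
$$\rho(1-h)\xi=0=\rho(hd)\xi .$$
Obtain $p,q$ by applying Lemma 3 to the countably many elements $1-h$ and $hd$ that arise in this way.

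Let $0\le r\le p,q$. For each $X\in\mathcal X$ we have $rh=r$ and $hdr=0$, so $rdr=rhdr=0$. Therefore
$$\|e_Xr\|^2=\|re_Xr\|=\mu(X)\|r\|^2\le\mu(X).$$

Choose $R$ with $\pi(R)=r$. For every operator $T$ we have $\|\pi(T)\|=\lim_m\|P_{[m,\infty)}T\|$. Applying this to $T=P_{X_n}R$, we can remove finitely many points from each $X_n$ to get sets $Y_n$ with $\sum_n\|P_{Y_n}R\|^2<\varepsilon$. Put $Z=\bigcup_nY_n$. Since $\|P_Z\eta\|^2\le\sum_n\|P_{Y_n}\eta\|^2$ for every vector $\eta$, we get
$$\|e_Zr\|^2\le\|P_ZR\|^2\le\sum_n\|P_{Y_n}R\|^2<\varepsilon.\qquad∎$$

**Proof of Theorem B.** (1) For each rational $\varepsilon>0$, choose a sequence witnessing (∗) for $\mu$ and $\varepsilon$. Let $\mathcal X$ consist of all terms of these sequences, and take $p,q$ from Lemma 4.

Let $0\le r\le p,q$ and let $\varepsilon>0$ be rational. Lemma 4, applied to the sequence chosen for $\varepsilon$, gives a set $Z$ with $\|e_Zr\|^2<\varepsilon$. Its complement has finite intersection with each term of that sequence, so $\mu(Z)=1$. Hence
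$$\varphi(r)=\varphi(e_Zre_Z)\le\|e_Zr\|<\sqrt\varepsilon .$$
As $\varepsilon$ was arbitrary, $\varphi(r)=0$.

(2) Let $\mathcal F$ be maximal centred. The sets $\{\varphi:\varphi(p)=1\}$, for $p\in\mathcal F$, are weak\* closed faces of the state space. They have the finite intersection property, because $\mathcal F$ is centred. Their intersection is thus a nonempty compact face. By the Krein–Milman theorem it contains a pure state $\varphi$, and then $\mathcal F\subseteq\mathcal F_\varphi$.

We check that $\mathcal F_\varphi$ is centred. Given $p_1,\dots,p_l\in\mathcal F_\varphi$, the positive element $a=\sum_i(1-p_i)$ has $\varphi(a)=0$, so it is not invertible. Let $T$ be a self-adjoint lift of $a$. By Weyl's criterion there is an orthonormal sequence with $\|T\xi_n\|\le2^{-n}$. If $R$ is the projection onto its closed span, then $TR$ is compact. So $r=\pi(R)$ is a nonzero projection with $rar=0$. This gives $r(1-p_i)r=0$, that is, $r\le p_i$, for every $i$.

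By maximality, $\mathcal F=\mathcal F_\varphi$. The projections $p,q$ from part (1) belong to $\mathcal F$ and have no common lower bound in $\mathcal F$. So $\mathcal F$ is not a filter. ∎

Forcing with $\mathbb P_{\mathfrak c^+}$ over any model of ZFC now proves Bice's theorem.

## 4. Further consequences

Nothing in this section is needed for the proof above.

**Large continuum.** Lemma 2 shows that $\mathbb P_\kappa$ preserves $\omega_1$. The Δ-system argument of Step 3 shows that it has the $\mathfrak c^+$-chain condition. So over a model of CH it preserves all cardinals. By density the generic rows are pairwise distinct, so it forces $2^{\aleph_0}\ge\kappa$. Hence (∗) and the conclusions of Theorem B are consistent with an arbitrarily large continuum. In the model used in [3], the continuum is $\aleph_2$.

**A question of Bice.** Question 5.9 of [3] asks for a pure state $\varphi$ on $\mathcal Q$ with two properties. The first is that any $p,q$ of value $1$ have a common lower bound $r$ with $\varphi(r)>0$. By Theorem B(1), it is consistent that no pure state has even this property.

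**P-measures.** A measure is a *P-measure* if, for every disjoint sequence $(X_n)$, some $Z$ almost containing every $X_n$ has $\mu(Z)=\sum_n\mu(X_n)$. Making the sets in (∗) disjoint shows that (∗) excludes P-measures, and in particular P-points. So §2 also gives a short proof of Mekler's theorem [10], with an arbitrarily large continuum.

**Other models.** Section 3 also shows, in ZFC, that a maximal centred filter yields a P-measure (compare [3, Theorem 6.2]). Such a filter is $\mathcal F_\varphi$ for a pure state $\varphi$, so in Lemma 4 we may take $r\in\mathcal F_\varphi$. Then $\mu(Z)=\varphi(re_Zr)\le\|e_Zr\|^2$ for every $Z$.

Given disjoint sets $X_n$, we thus get sets $Z_j$ that almost contain every $X_n$ and satisfy $\mu(Z_j)<\sum_n\mu(X_n)+2^{-j}$. The set $\bigcup_n(X_n\cap Z_0\cap\dots\cap Z_n)$ almost contains every $X_n$ and is almost contained in every $Z_j$. Its measure is therefore $\sum_n\mu(X_n)$. So Bice's conclusion holds in every model without P-measures, which by [10] includes Shelah's.
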